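# Exact Phase Diagram and Transfer Fidelity of Deformed Centrosymmetric Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Deformed Centrosymmetric Ensemble (DCE), $H_++\lambda H_-$ with $\lambda=N^{-\gamma/2}$, models a random network with broken mirror symmetry. Das and Ghosh located its transitions numerically and argued that the transfer fidelity $F_T$ equals the degree of centrosymmetry $\mathcal P$. We prove that for all $|\gamma|<1$ the bulk matrix elements of the exchange operator between energy states are asymptotically independent Gaussians with explicit variances. The measures of centrosymmetry and chirality are then $\overline{\mathcal P}\simeq(1+N^{\gamma})/N$ and $\overline{\mathcal C}\simeq(1+N^{-\gamma})/(2N)$. They tend to one for $\gamma>1$ and $\gamma<-1$, respectively. We also obtain the exact scaling function at $\gamma=0$. The proposed equality $F_T=\mathcal P$ fails: throughout $0<\gamma<1$ the ratio of the averages tends to $16/\pi^3$. In this phase $q$ fermions are transferred with fidelity $(16\overline{\mathcal P}/\pi^3)^q$. A spectrum adapted to the input site reaches fidelity $4/\pi^2$ without any centrosymmetry.

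## I. INTRODUCTION

A quantum wire can carry an excitation between two sites without external control if its couplings are chosen suitably. The standard designs for perfect state transfer are mirror symmetric, or centrosymmetric [1, 2]. Approximate centrosymmetry also favors transport in disordered networks [3]. This raises two questions: how much of the symmetry survives a perturbation, and how much fidelity does the remainder provide?

Das and Ghosh [4] introduced the DCE to study these questions. From simulations and a scaling argument they identified transitions at $\gamma=0,\pm1$, with $\overline{\mathcal P}\propto N^{\gamma-1}$ for $0\le\gamma\le1$ and $\overline{\mathcal C}\propto N^{-\gamma-1}$ for $-1\le\gamma\le0$. They built networks from the eigenvectors and concluded, by an approximate calculation, that $\overline{F_T}\approx\overline{\mathcal P}$. The many-particle case was left open. A sequel [5] treats the dynamics when the symmetry is exact.

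In the eigenbasis of the exchange operator the DCE consists of two coupled blocks, as in models of isospin mixing [6]. Supersymmetry gives the wave function statistics of two coupled cavities in the unitary class [7], and there are related results for broken time reversal [8]. Stone, Yang and Yin proved a mixing transition for Wigner blocks with deterministic coupling, and the result was later extended to the spectral edge [9]. Cipolloni, Erdős and coauthors bounded eigenvector matrix elements of deformed Wigner matrices from above, up to factors $N^\epsilon$ [10, 11]. Mean overlaps between eigenvectors of correlated matrices were computed in [12]. Gaussian fluctuations are known for overlaps with deterministic observables in Wigner matrices [13].

These results do not give the amplitudes of $\mathcal P$, $\mathcal C$ or $F_T$. The chirality pairs each state with one prescribed partner, so an average over an energy window does not determine it. The fidelity depends on the distribution of the parities, so an upper bound or a variance does not determine it either. We obtain the joint limit law of individually labelled matrix elements and derive all three quantities from it.

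Sec. II defines the ensemble and states the limit law. Sec. III derives the phase diagram, Sec. IV treats transport, and Sec. V discusses the scope of the results. The Appendices prove the limit law and the supporting estimates.

## II. DEFORMED CENTROSYMMETRIC ENSEMBLE

Let $N=2n$ and let $J_{ij}=\delta_{i,N+1-j}$ be the exchange matrix. Take $W$ from the Gaussian Orthogonal Ensemble (GOE) with off-diagonal variance $1/N$, and set $H_\pm=(W\pm JWJ)/2$. We rescale $H_++\lambda H_-$ to

$$H=\sqrt{1+\theta}\,H_++\sqrt{1-\theta}\,H_-,\qquad \theta=\frac{1-\lambda^2}{1+\lambda^2},\qquad \Gamma=1-\theta^2,\qquad \Lambda=N\Gamma. \tag{1}$$

The matrices $H_\pm$ are independent, and the density of $H$ is

$$P(H)\propto\exp\Big(-\frac{N}{4\Gamma}\big[\operatorname{Tr}H^2-\theta\operatorname{Tr}(JH)^2\big]\Big). \tag{2}$$

Except where stated otherwise we assume that, for some fixed $\epsilon_0>0$,

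$$N^{-1+\epsilon_0}\le\lambda^2\le N^{1-\epsilon_0}. \tag{3}$$

This covers every fixed $|\gamma|<1$ and every fixed $\lambda>0$, and it implies $\Lambda\ge N^{\epsilon_0}$.

Let $E_1<\dots<E_N$ be the levels and $\psi_i$ the normalized real eigenvectors, with independent random signs. We study

$$S_{ij}=\langle\psi_i,J\psi_j\rangle,\qquad \sum_jS_{ij}^2=1.$$

Write $i'=N+1-i$ and $\hat\imath=\min(i,i')$. Let $\rho(x)=\sqrt{4-x^2}/2\pi$ be the semicircle density, $m(z)=\int\rho(x)\,dx/(x-z)$ its Stieltjes transform, and $x_i$ its $(i-\frac12)/N$ quantile. Given any sequence $\kappa_N\to0$ with $\kappa_N=N^{-o(1)}$, the *bulk* consists of the labels with $\hat\imath\ge\kappa_NN$ and of the corresponding energies.

An overline denotes the ensemble average, and $A\simeq B$ means $A/B\to1$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for all $\epsilon,D>0$ the probability of $|X|>N^\epsilon Y$ is eventually below $N^{-D}$. All our variables have polynomially bounded moments, so such bounds pass to averages.

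The variances will be given by

$$K(x,y)=\frac{\Gamma}{\Gamma^2-\theta(1+\theta^2)xy+\theta^2(x^2+y^2)}=\frac{\Gamma}{|\theta x-y-\Gamma m(y+i0)|^2}. \tag{4}$$

This is the kernel of the free Ornstein–Uhlenbeck process [14], here also allowed to have $\theta<0$. On the diagonal,

$$K(x)\equiv K(x,x)=\frac{1+\theta}{(1-\theta)\,[(1+\theta)^2-\theta x^2]}. \tag{5}$$

The square bracket equals $(1+\theta)^2(1-x^2/4)+(1-\theta)^2x^2/4$. For $|x|<2$ this gives the two inequalities below, and the substitution $x=2\cos\varphi$ gives the integral:

$$K(x)\le\frac{1}{\Gamma(1-x^2/4)},\qquad (1-\theta)|x|K(x)\le\frac{2}{1-x^2/4},\qquad \int K(x)\rho(x)\,dx=\frac1{1-\theta}. \tag{6}$$

The expression inside the modulus in Eq. (4) has imaginary part $-\pi\Gamma\rho(y)$. Hence $K$ varies slowly in the bulk: shifting its arguments by $t\le N^{-c}\Gamma$ changes it by a factor $1+O_\prec(t/\Gamma)$.

**Theorem 1.** *Assume (3), and let $i_1,\dots,i_r$ be distinct bulk labels, with $r$ fixed. The variables*

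$$\frac{\sqrt N\,S_{i_\alpha i_\beta}}{\sqrt{(1+\delta_{\alpha\beta})K(x_{i_\alpha},x_{i_\beta})}},\qquad 1\le\alpha\le\beta\le r,$$

*converge to independent standard Gaussians, in distribution and with all moments. The convergence is uniform in the labels and in $\lambda$.*

The proof is in Appendices A–D. It starts from an exact formula for the law of one eigenstate. An entropy estimate then shows that neighboring eigenstates can be randomly rotated into one another with a negligible change of law.

## III. PHASE TRANSITIONS IN DCE

The measures of centrosymmetry and chirality, and the fraction of mixed states, are [4]

$$\mathcal P=\frac1N\sum_iS_{ii}^2,\qquad \mathcal C=\frac1N\sum_iS_{ii'}^2,\qquad \mathcal F=\frac1N\#\big\{i:|S_{ii}|<z_0\sqrt{2/N}\big\},$$

where $z_0>0$ is fixed.

**Theorem 2.** *Under (3),*

$$\overline{\mathcal P}\simeq\frac{1+\lambda^{-2}}{N},\qquad \overline{\mathcal C}\simeq\frac{1+\lambda^{2}}{2N},\qquad \overline{\mathcal F}=\int\rho(x)\operatorname{erf}\Big(\frac{z_0}{\sqrt{2K(x)}}\Big)dx+o(1). \tag{7}$$

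*For fixed $\gamma>1$, $\overline{\mathcal P}\to1$ and $\overline{\mathcal C}\to0$. For fixed $\gamma<-1$, $\overline{\mathcal C}\to1$ and $\overline{\mathcal P}\to0$.*

The cases $|\gamma|>1$ are proved in Appendix F. We now derive Eq. (7).

**Measure of centrosymmetry:** Appendix E shows that for $|x_i|\ge3/2$,

$$S_{ii}^2\prec\frac{(N/\hat\imath)^{2/3}}{N(1-\theta)},\qquad S_{ii'}^2\prec\frac{(N/\hat\imath)^{2/3}}{N(1+\theta)}. \tag{8}$$

For any fixed $p$ these bounds therefore hold in $L^p$, with an extra factor $\ell_N=N^{o(1)}$, $\ell_N\ge1$. Choose $\kappa_N=(\ell_N\log N)^{-4}$. The labels outside the bulk then contribute at most $C\ell_N\kappa_N^{1/3}/[N(1-\theta)]$ to $\overline{\mathcal P}$, which is negligible.

In the bulk, Theorem 1 gives $\overline{S_{ii}^2}\simeq2K(x_i)/N$. Slow variation of $K$ lets us replace the sum by an integral. By the second inequality in Eq. (6), the edges are negligible in that integral too. Hence

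$$\overline{\mathcal P}\simeq\frac2N\int K(x)\rho(x)\,dx=\frac{2}{N(1-\theta)}=\frac{1+\lambda^{-2}}{N}.$$

**Fraction of mixed states:** By Theorem 1, a bulk state is mixed with probability $\operatorname{erf}\big(z_0/\sqrt{2K(x_i)}\big)+o(1)$. Averaging over $i$ gives the last formula in Eq. (7).

This limit depends only on $\lambda=e^{-\gamma\ln N/2}$. It is analytic in $\lambda$, and tends to 0 as $\lambda\to0$ and to 1 as $\lambda\to\infty$. The step at $\gamma=0$ is thus a smooth crossover in the variable $\gamma\ln N$. In the scaling ansatz $\gamma(\ln N)^{1/\nu}$ of [4], where the fit gave $\nu\approx1.09$, the exact exponent is $\nu=1$.

**Measure of chirality:** Since $x_{i'}=-x_i$, Theorem 1 gives $\overline{S_{ii'}^2}\simeq K(x_i,-x_i)/N$. By Eq. (4), $K(x,-x)$ is $K(x)$ with $\theta$ replaced by $-\theta$. The second bound in Eq. (8) controls the edges as before, so

$$\overline{\mathcal C}\simeq\frac{1}{N(1+\theta)}=\frac{1+\lambda^2}{2N}.$$

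This completes the proof of Theorem 2.

## IV. TRANSPORT USING DCE

Consider a network with eigenvectors $\psi_k$ and freely chosen levels. At any time its propagator has the form

$$U=\sum_k\omega_k\psi_k\psi_k^T,\qquad |\omega_k|=1,$$

and the transfer fidelity is $F=|\langle N|U|1\rangle|^2$.

The design of [4] assigns even integer levels to states with $S_{kk}>0$ and odd ones to the rest, and reads out at time $T=\pi$. This gives $\omega_k=\operatorname{sgn}S_{kk}$, and we denote its fidelity by $F_T$. We do not require the two groups to have equal size.

Call a choice of phases *site-blind* if it is unchanged under $H\mapsto OHO^T$ for every orthogonal $O$ commuting with $J$. The design of [4] is site-blind. Let $F_*$ be the maximum of $F$ over all phases, site-blind or not, and put

$$\tau=\frac1N\sum_k|S_{kk}|.$$

**Theorem 3.**

*(a) For every even $N$ and every $\lambda$, each site-blind choice obeys $\overline F\le\overline{\tau^2}+2/(N+4)$, while $\overline{F_T}\ge\overline{\tau^2}$. In particular,*

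$$\overline{\mathcal P}^{\,2}\le\overline{F_T}\le\overline{\mathcal P}+\frac{2}{N+4}.$$

*(b) Under (3),*

$$\overline{F_T}\simeq\frac1N\Big[1+\frac4\pi\Big(\int\rho(x)\sqrt{K(x)}\,dx\Big)^2\Big]. \tag{9}$$

*For fixed $0<\gamma<1$ this gives $\overline{F_T}/\overline{\mathcal P}\to16/\pi^3\approx0.516$.*

*(c) For fixed $0<\gamma<1$ and fixed $q$, the same network transfers $q$ free fermions from the sites $1,\dots,q$ to their mirror images with mean fidelity $\simeq(16\overline{\mathcal P}/\pi^3)^q$.*

*(d) If $\overline{\mathcal P}\to0$, then $\overline{F_*}\to4/\pi^2$.*

**Site-blind networks:** Write $|1\rangle=(e+f)/\sqrt2$ and $|N\rangle=(e-f)/\sqrt2$, with $e$ even and $f$ odd under $J$. The density (2) is invariant under independent rotations of the two sectors. We may therefore take $e$ and $f$ to be uniform unit vectors in their sectors, independent of each other and of $H$.

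Let $U_\pm$ be the diagonal blocks of $U$. Since $U$ is symmetric,

$$\langle N|U|1\rangle=\tfrac12\big(e^TU_+e-f^TU_-f\big).$$

The second and fourth moments of a uniform unit vector give the exact identity

$$\overline F=\overline{\Big|\frac1N\sum_k\omega_kS_{kk}\Big|^2}+\frac{1}{2n(n+2)}\sum_\pm\overline{\Big(\|U_\pm\|_{\rm F}^2-\frac{|\operatorname{Tr}U_\pm|^2}{n}\Big)}, \tag{10}$$

where $\|\cdot\|_{\rm F}$ is the Frobenius norm. The last term lies between 0 and $1/(n+2)$. The first is at most $\overline{\tau^2}$, with equality for $\omega_k=\operatorname{sgn}S_{kk}$. Since $\mathcal P\le\tau\le\sqrt{\mathcal P}$, part (a) follows.

**Fidelity versus centrosymmetry:** For distinct bulk labels, Theorem 1 makes the $|S_{kk}|$ asymptotically uncorrelated, with means $\simeq2\sqrt{K(x_k)/\pi N}$. The remaining labels are negligible by Eq. (8). Therefore

$$\tau=\frac{2}{\sqrt{\pi N}}\int\rho\sqrt K\,dx+o\big(\overline{\mathcal P}^{\,1/2}\big) \tag{11}$$

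in $L^2$. Theorem 1 and Eq. (8) also give $\|\tau\|_p\le C_p\overline{\mathcal P}^{\,1/2}$ for every $p$. By interpolation, Eq. (11) holds in every $L^p$.

For the last term of Eq. (10), with $\omega_k=\operatorname{sgn}S_{kk}$, we use

$$\sum_\pm\|U_\pm\|_{\rm F}^2=\frac12\Big(N+\sum_{k,l}\omega_k\omega_lS_{kl}^2\Big),\qquad \operatorname{Tr}U_\pm=\frac12\Big(\sum_k\omega_k\pm N\tau\Big).$$

For distinct bulk labels, Theorem 1 gives $\overline{\omega_k\omega_l}=o(1)$ and $\overline{\omega_k\omega_lS_{kl}^2}=o(\overline{S_{kl}^2})$. Since $\sum_lS_{kl}^2=1$, the terms with a label outside the bulk contribute $o(N)$. So do the terms with $k=l$, whose sum is $N\mathcal P$. Thus the last term of Eq. (10) is $\simeq1/N$.

The right side of Eq. (9) is bounded below by a constant times $\overline{\mathcal P}$, by Eq. (5). The error in Eq. (11) is therefore negligible, and Eq. (9) follows.

For $0<\gamma<1$ we have $\theta\to1$ and $(1-\theta)K(x)\to2/(4-x^2)$. Dominated convergence gives $\sqrt{1-\theta}\int\rho\sqrt K\,dx\to2\sqrt2/\pi$. Hence

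$$\frac{\overline{F_T}}{\overline{\mathcal P}}\to\frac2\pi\cdot\frac{8}{\pi^2}=\frac{16}{\pi^3}, \tag{12}$$

which proves (b).

The argument of [4] identifies the squared mean of $|S_{kk}|$ with its mean square. Eq. (12) shows the two losses in that step. The factor $2/\pi$ comes from the Gaussian fluctuations, and $8/\pi^2$ from the energy dependence of their variance. By (a), no other site-blind spectrum or readout time achieves a larger limiting ratio.

**Several particles:** Up to a sign, the $q$-fermion amplitude is $\det\big(\langle j|JU|l\rangle\big)_{j,l\le q}$. Randomize the two sectors as above. Concentration on the sphere gives

$$\big\|\langle j|JU|l\rangle-\tau\delta_{jl}\big\|_p\le C_pN^{-1/2}.$$

For $0<\gamma<1$, Eq. (11) shows that $\tau/\overline\tau\to1$ in every $L^p$ and that $\overline\tau\gg N^{-1/2}$. The mean squared determinant is therefore $\simeq\overline\tau^{\,2q}$, which proves (c).

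**Spectra adapted to the input:** The triangle inequality gives the known formula $F_*=\big(\sum_k|\psi_k(1)\psi_k(N)|\big)^2$ [15]. It is attained at $T=\pi$ by integer levels whose parities match the signs of $\psi_k(1)\psi_k(N)$.

The function $\Phi(v)=\sum_k|\langle v,\psi_k\rangle\langle v,J\psi_k\rangle|$ satisfies $|\Phi(v)-\Phi(v')|\le\|v-v'\|(\|v\|+\|v'\|)$. We may thus replace $(e+f)/\sqrt2$ by $\zeta/\sqrt N$, with $\zeta$ a standard Gaussian vector, at an $L^2$ cost $O(N^{-1/2})$. Given $H$, the variance of $\Phi(\zeta/\sqrt N)$ is $O(1/N)$ by the Gaussian Poincaré inequality.

The variables $\langle\zeta,\psi_k\rangle$ and $\langle\zeta,J\psi_k\rangle$ are standard Gaussians with correlation $S_{kk}$. The mean modulus of their product is $h(S_{kk})$, where $h(s)=\frac2\pi\big(\sqrt{1-s^2}+s\arcsin s\big)$. Hence, in $L^2$,

$$\sqrt{F_*}=\frac1N\sum_kh(S_{kk})+O(N^{-1/2}).$$

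Since $2/\pi\le h(s)\le2/\pi+s^2$, part (d) follows.

## V. DISCUSSIONS

Table I collects the leading behavior at fixed $\gamma$. For $-1<\gamma<0$ we used $\int\rho\sqrt K\,dx\to0$, which follows from Eq. (5).

| Regime | $\overline{\mathcal P}$ | $\overline{\mathcal C}$ | $\overline{F_T}$ | $\overline{F_*}$ |
|---|---|---|---|---|
| $\gamma<-1$ | $\to0$ | $\to1$ | $\to0$ | $4/\pi^2$ |
| $-1<\gamma<0$ | $1/N$ | $N^{-\gamma-1}/2$ | $1/N$ | $4/\pi^2$ |
| $\gamma=0$ | $2/N$ | $1/N$ | $(1+4/\pi)/N$ | $4/\pi^2$ |
| $0<\gamma<1$ | $N^{\gamma-1}$ | $1/(2N)$ | $16N^{\gamma-1}/\pi^3$ | $4/\pi^2$ |
| $\gamma>1$ | $\to1$ | $\to0$ | $\to1$ | $\to1$ |

*Table I. Phases of the DCE as $N\to\infty$.*

The critical points and power laws reported in [4] are thus proved, together with their amplitudes. The transport law needs correcting. A site-blind network is governed by the squared mean of the absolute parity, which is asymptotically about half of $\overline{\mathcal P}$ throughout $0<\gamma<1$. When the spectrum may depend on the input site, a fidelity of about $0.405$ survives even for the GOE.

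We have not determined the crossover functions at $\gamma=\pm1$, nor the rates of convergence for $|\gamma|>1$. The proofs use Gaussian entries and even $N$.

## APPENDIX A: RIGIDITY OF THE SPECTRUM

**Lemma 1.** *Uniformly in $\theta\in[-1,1]$ and in $i$, $|E_i-x_i|\prec N^{-2/3}\hat\imath^{-1/3}$.*

*Proof.* This bound is known for the GOE [16]. It therefore holds at $\theta=1$, where $H$ consists of two independent GOE blocks. At $\theta=-1$, $H$ is a chiral matrix with a square Gaussian block. There the bound is the rigidity estimate of [17] for $\hat\imath\ge N^\epsilon$, and the extreme levels follow from it and $\|H\|\le2+O_\prec(N^{-2/3})$ [18].

For general $\theta$, let $A$ be the matrix (1) at the endpoint with the sign of $\theta$. Let $B,W$ be GOE matrices, with all three independent. Then $\sqrt{|\theta|}A+\sqrt{1-|\theta|}W$ has the law of $H$, and $\sqrt{|\theta|}B+\sqrt{1-|\theta|}W$ is a GOE matrix. As $W$ is orthogonally invariant, we may replace $A$ and $B$ by diagonal matrices of their eigenvalues, in any order.

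With $k=\lceil N^\epsilon\rceil$, rigidity of $A$ and $B$ shows that the $i$th eigenvalue of $A$ is below the $(i+k)$th of $B$. In a suitable order we thus have $A\le B+P$ with $\operatorname{rank}P\le k$. So $E_i$ is at most the $(i+k)$th level of a GOE matrix. The lower bound is analogous, and the claim follows for $\hat\imath>2k$. In increasing order $\|A-B\|\prec N^{-2/3}$, which settles the remaining labels. ∎

## APPENDIX B: LAW OF ONE EIGENSTATE

We split off one eigenvector by a change of variables, a method familiar from non-Hermitian ensembles [19]. Choose a label uniformly at random, with level $E$ and eigenvector $\psi$. Put

$$s=\langle\psi,J\psi\rangle,\qquad \phi=\frac{J\psi-s\psi}{\sqrt{1-s^2}}.$$

Complete $\psi,\phi$ to an orthonormal basis by $n-1$ even and $n-1$ odd vectors that depend only on $\psi$. In this basis

$$H=E\oplus M,\qquad M=\begin{pmatrix}a&\xi^T\\ \xi&H'\end{pmatrix},\qquad J=\begin{pmatrix}s&\sqrt{1-s^2}\\ \sqrt{1-s^2}&-s\end{pmatrix}\oplus J'.$$

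The eigenvalues $\nu_k$ of $H'$ satisfy $E_k\le\nu_k\le E_{k+2}$, so Lemma 1 holds for them as well. Define

$$G=(H'-E)^{-1},\qquad Y=a-E-\xi^TG\xi.$$

Let $\mathbb G_s$ be the Gaussian law under which $a$ and $\xi$ are independent, with

$$a\sim\mathcal N\Big(a_s,\frac{2\Gamma}{N(1-\theta s^2)}\Big),\qquad a_s=\frac{\theta(1-s^2)E}{1-\theta s^2},\qquad \xi\sim\mathcal N\Big(0,\frac\Gamma N(1+\theta sJ')^{-1}\Big). \tag{B1}$$

**Lemma 2.** *Given $(E,H')$, the law of $(s,a,\xi)$ is proportional to $w(s)\,|Y|\,ds\,d\mathbb G_s$, where*

$$w(s)=\frac{1}{\sqrt{(1-\theta s^2)(1-\theta^2s^2)}}\Big(\frac{1-s^2}{1-\theta^2s^2}\Big)^{N/4-1}\exp\frac{N\theta(1-\theta)E^2s^2}{4(1+\theta)(1-\theta s^2)}. \tag{B2}$$

*Proof.* The map $(E,\psi,M)\mapsto H$ has Jacobian proportional to $|\det(M-E)|=|\det(H'-E)|\,|Y|$. For uniform $\psi$, the density of $s$ is proportional to $(1-s^2)^{N/4-1}$. The bracket in Eq. (2) equals

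$$(1-\theta s^2)(E^2+a^2)-2\theta(1-s^2)Ea+2\xi^T(1+\theta sJ')\xi+\operatorname{Tr}H'^2-\theta\operatorname{Tr}(J'H')^2.$$

Completing the square in $a$ gives Eq. (B1), with normalization proportional to $(1-\theta s^2)^{-1/2}(1-\theta^2s^2)^{-(n-1)/2}$. The term left over is

$$\Gamma E^2\Big[1-\frac{\theta(1-\theta)s^2}{(1+\theta)(1-\theta s^2)}\Big].$$

Collecting the factors that depend on $s$ gives Eq. (B2). ∎

Put $D(s)=\int|Y|\,d\mathbb G_s$. For Gaussian polynomials of degree two, the $L^1$ and $L^2$ norms are comparable with universal constants [20]. This has two consequences.

First, the variance of $Y$ gives

$$D(s)\ge c\Big(\sqrt{\Gamma/N}+\frac\Gamma N\|G\|_{\rm F}\Big). \tag{B3}$$

Second, by Cauchy–Schwarz, an event of $\mathbb G_s$-probability $p$ has true conditional probability at most $C\sqrt p$. Fixing the label costs at most a further factor $N$. *Every $\prec$ bound proved under $\mathbb G_s$ therefore holds for every label.*

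**Lemma 3.** *On the event $K(E)>0$ we have $s^2\prec K(E)/N$. For bulk labels,*

$$s^2\prec\Lambda^{-1},\qquad |a-\theta E|+|\langle J\psi,HJ\psi\rangle-\theta E|\prec\sqrt{\Gamma/N}. \tag{B4}$$

*Given a bulk energy $E$ and a matrix $H'$ obeying Lemma 1 with a factor $N^\epsilon$, the law of $s$ is within total variation distance $N^{C\epsilon}\Lambda^{-1/2}$ of $\mathcal N(0,2K(E)/N)$.*

*Proof.* We may assume $|E|\le3$. The inequality $\log t\ge2(t-1)/(t+1)$ for $t\ge1$ gives

$$\log\frac{1-\theta^2s^2}{1-s^2}\ge\frac{\Gamma s^2}{1-\theta s^2},$$

and the right side is at most 2. Also $1/K(E)=\Gamma-\theta(1-\theta)E^2/(1+\theta)$. Therefore

$$w(s)\le CN\exp\big(-Ns^2/8K(E)\big),$$

while $w(s)\ge c$ for $|s|\le1/N$. By Eq. (B3) and $D(s)\le C(1+\|G\|_{\rm F})$, any two values of $D$ differ by a factor at most $N^C$. This proves the first claim.

In the bulk, Eq. (6) now yields $s^2\prec1/\Lambda$ and $(1-\theta)|E|s^2\prec1/N$. Eq. (B4) follows from Eq. (B1) and

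$$a_s-\theta E=-\frac{\theta(1-\theta)Es^2}{1-\theta s^2},\qquad \langle J\psi,HJ\psi\rangle=s^2E+(1-s^2)a.$$

For the last claim it suffices to consider $s^2\le N^\epsilon K(E)/N$. Both terms of $1/K(E)$ are $O_\prec(1/K(E))$ by Eq. (6). Expanding Eq. (B2) thus gives

$$\log w(s)=-\frac{Ns^2}{4K(E)}+O(N^{C\epsilon}/\Lambda).$$

Realize $\mathbb G_s$ and $\mathbb G_0$ with the same standard Gaussians. Then

$$|D(s)-D(0)|\le|a_s-\theta E|+Cs^2\sqrt{\Gamma/N}+C|s|\frac\Gamma N\operatorname{Tr}|G|.$$

Rigidity gives $\operatorname{Tr}|G|\le N^{C\epsilon}(\|G\|+N)$ and $\|G\|\ge N^{1-C\epsilon}$, so $\operatorname{Tr}|G|\le N^{C\epsilon}\|G\|_{\rm F}$. By Eq. (B3), $D(s)/D(0)=1+O(N^{C\epsilon}\Lambda^{-1/2})$. The density of $s$ is proportional to $w(s)D(s)$, and the claim follows. ∎

## APPENDIX C: STRENGTH FUNCTION OF THE REFLECTED STATE

From now on let $L=\lfloor\Lambda^{1/8}\rfloor$, which grows as a power of $N$.

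**Lemma 4.** *For bulk labels, $S_{ij}^2\prec K(x_i,x_j)/N$. If $I$ consists of $L-1$ consecutive bulk labels within distance $O(L)$ of $j$, then*

$$\sum_{l\in I}S_{il}^2=\frac LNK(x_i,x_j)\big(1+O_\prec(L^{-1/4})\big). \tag{C1}$$

*Proof.* Apply Appendix B to the label $i$. With $G_z=(H'-z)^{-1}$, the Schur complement formula gives

$$g(z)\equiv\sum_{l\ne i}\frac{S_{il}^2}{E_l-z}=\frac{1-s^2}{a-z-\xi^TG_z\xi}.$$

Take $z=y+i\eta$, with $y$ in the bulk and $N^\epsilon\le N\eta\le L^2$. Rigidity gives

$$\frac1N\operatorname{Tr}G_z=m(z)+O_\prec\Big(\frac1{N\eta}\Big),\qquad \operatorname{Tr}|G_z|\prec N,\qquad \|G_z\|_{\rm F}^2\prec\frac N\eta.$$

Gaussian concentration and Eq. (B4) then show that

$$a-z-\xi^TG_z\xi=\theta x_i-y-\Gamma m(y+i0)+O_\prec\big(\Gamma(N\eta)^{-1/2}\big).$$

The main term has imaginary part $-\pi\Gamma\rho(y)$, so Eq. (4) yields

$$\operatorname{Im}g(z)=\pi\rho(y)K(x_i,y)\big(1+O_\prec((N\eta)^{-1/2})\big). \tag{C2}$$

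A union bound on a fine grid makes this simultaneous in $z$. For $j\ne i$ the first claim follows from $S_{ij}^2\le\eta\operatorname{Im}g(E_j+i\eta)$ with $\eta=N^{\epsilon-1}$. For $j=i$ it is part of Lemma 3.

Let $\Delta$ be the interval spanned by the $x_l$ with $l\in I$, and take $\eta=L^{1/2}/N$. By Eq. (C2), $\pi^{-1}\int_\Delta\operatorname{Im}g\,dy$ equals the right side of Eq. (C1). It also equals $\sum_{l\ne i}S_{il}^2\chi(E_l)$, where $\chi$ is the indicator of $\Delta$ smoothed by the Poisson kernel of width $\eta$. It remains to remove the smoothing.

Within distance $|\Delta|$ of $\Delta$ we have $|\chi-1_\Delta|\le C\eta/(\eta+\operatorname{dist}(\cdot,\partial\Delta))$. By rigidity and the first claim, these levels give an error $O_\prec(\eta K)$. The other levels contribute at most $C\eta\operatorname{Im}g(y+i|\Delta|)\prec\eta K$, for any $y\in\Delta$. Finally, the set $\{l\ne i:E_l\in\Delta\}$ differs from $I$ by $O_\prec(1)$ labels. All these errors are within the one stated in Eq. (C1). ∎

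## APPENDIX D: LOCAL ROTATIONS AND THE GAUSSIAN LAW

Invariance under rotations of nearby eigenstates is a standard hypothesis in the theory of thermalization [21]. We prove it here for the DCE. Let $\Psi$ be the matrix of eigenvectors and $\mathcal E=\operatorname{diag}(E_k)$, so that $S=\Psi^TJ\Psi$.

**Lemma 5.** *Let $I$ be a set of $L$ bulk labels of diameter $O(L)$. Let $R$ be an independent Haar orthogonal matrix on the coordinates in $I$, extended by the identity. Then the laws of $\Psi$ and $\Psi R$ are at total variation distance $O_\prec(1/L)$.*

*Proof.* Given $\mathcal E$, the density of $\Psi$ relative to Haar measure is proportional to $e^{V(\Psi)}$, where

$$V=\frac{N\theta}{4\Gamma}\operatorname{Tr}(S\mathcal E)^2.$$

The density of $\Psi R$ is $\int e^{V(\Psi R)}dR$, with the same normalization. By Jensen's inequality, the relative entropy of the first law with respect to the second is at most the average of $V(\Psi)-\int V(\Psi R)\,dR$.

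Let $Z$ be the diagonal matrix with entries $Z_k=E_k-L^{-1}\sum_{l\in I}E_l$ on $I$, and zero elsewhere. Then $R\mathcal ER^T=\mathcal E+Z_R$, where $Z_R=RZR^T-Z$ has Haar average $-Z$. Hence

$$V(\Psi)-\int V(\Psi R)\,dR=\frac{N\theta}{4\Gamma}\Big[2\sum_{k\in I}(S\mathcal ES)_{kk}Z_k-\int\operatorname{Tr}(SZ_R)^2\,dR\Big].$$

By Eq. (B4), $(S\mathcal ES)_{kk}=\theta E_k+O_\prec(\sqrt{\Gamma/N})$. Moreover,

$$\sum_kE_kZ_k=\operatorname{Tr}Z^2,\qquad |\operatorname{Tr}(SZ_R)^2|\le4\operatorname{Tr}Z^2,\qquad |Z_k|\prec L/N.$$

The relative entropy is therefore $O_\prec(L^2\Lambda^{-1/2}+L^3\Lambda^{-1})=O_\prec(L^{-2})$. Pinsker's inequality finishes the proof. ∎

*Proof of Theorem 1.* Put $\sigma_{\alpha\beta}^2=K(x_{i_\alpha},x_{i_\beta})/N$. Choose disjoint sets $I_\alpha$, each made of $i_\alpha$ and $L-1$ consecutive labels within distance $O(L)$ of it. The normalized variables below are all $O_\prec(1)$. Total variation errors $N^{-c}$ therefore change their moments by at most $N^{-c'}$, for some $c'>0$.

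*Step 1: one entry.* For $\alpha\ne\beta$, rotate $I_\beta$. By Lemma 5, $S_{i_\alpha i_\beta}$ is close in law to $\big(\sum_{l\in I_\beta}S_{i_\alpha l}^2\big)^{1/2}$ times one coordinate of an independent uniform unit vector in $\mathbb R^L$. By Lemma 4, $S_{i_\alpha i_\beta}/\sigma_{\alpha\beta}$ converges to $\mathcal N(0,1)$, with moment errors $O(N^{-c})$.

For a diagonal entry, take a window of $L$ consecutive labels containing $i_\alpha$. By Lemma 5, all $S_{kk}$ in the window have the same law up to $O_\prec(1/L)$. By rigidity, their average law is within $O_\prec(1/L)$ of the law of $s$ conditioned on $E$ lying in the corresponding interval. Lemma 3 and the slow variation of $K$ show that $S_{i_\alpha i_\alpha}/\sigma_{\alpha\alpha}$ converges to $\mathcal N(0,2)$, again with moment errors $O(N^{-c})$.

*Step 2: reduction to quadratic forms.* Let $B_{\alpha\beta}$ be the $I_\alpha\times I_\beta$ block of $S$ divided by $L\sigma_{\alpha\beta}$. By Lemma 4,

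$$\|B_{\alpha\beta}\|_{\rm F}^2=1+O_\prec(L^{-1/4}),\qquad \operatorname{Tr}B_{\alpha\alpha}\prec1. \tag{D1}$$

Rotate all the sets $I_\alpha$ independently. Up to total variation $O_\prec(1/L)$, the array $S_{i_\alpha i_\beta}/\sigma_{\alpha\beta}$ becomes $Lu_\alpha^TB_{\alpha\beta}u_\beta$, with independent uniform unit vectors $u_\alpha$. Up to factors $1+O_\prec(L^{-1/2})$, this is

$$X_{\alpha\beta}=\zeta_\alpha^TB_{\alpha\beta}\zeta_\beta,$$

where the $\zeta_\alpha$ are standard Gaussian vectors independent of $H$.

*Step 3: the blocks have small trace and norm.* For a diagonal block let $t_k=\operatorname{Tr}B_{\alpha\alpha}^k$. Integrating over $\zeta_\alpha$ gives

$$\overline{X_{\alpha\alpha}^2}=\overline{t_1^2+2t_2},\qquad \overline{X_{\alpha\alpha}^4}=\overline{t_1^4+12t_1^2t_2+32t_1t_3+12t_2^2+48t_4}.$$

By Step 1 these equal $2$ and $12$, up to $O(N^{-c})$. With Eq. (D1), the first identity gives $\overline{t_1^2}=O(N^{-c})$. The second then gives $\overline{t_4}\to0$.

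For an off-diagonal block $B$, the fourth moment is the average of $3\|B\|_{\rm F}^4+6\operatorname{Tr}(BB^T)^2$, and it tends to 3. So the mean of $\operatorname{Tr}(BB^T)^2$ tends to zero. Thus all the operator norms $\|B_{\alpha\beta}\|$, and the traces of the diagonal blocks, tend to zero in probability.

*Step 4: joint law.* Given $H$, a combination $\sum_{\alpha\le\beta}c_{\alpha\beta}X_{\alpha\beta}$ is a Gaussian quadratic form. In probability, its trace and operator norm vanish, and its variance tends to $\sum_{\alpha\le\beta}(1+\delta_{\alpha\beta})c_{\alpha\beta}^2$. Diagonalizing the form and applying Lindeberg's theorem gives a Gaussian limit. The Cramér–Wold theorem yields joint convergence, and the moment bounds of Step 1 yield convergence of all moments. The argument applies along any sequence of labels and couplings, so the convergence is uniform. ∎

## APPENDIX E: STATES NEAR THE BAND EDGES

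We prove Eq. (8), using the notation of Appendix B for a label $i$ with $|x_i|\ge3/2$.

**Diagonal elements:** If $\hat\imath\ge N^\epsilon$, rigidity gives $4-E_i^2\ge c(\hat\imath/N)^{2/3}$. The bound then follows from Lemma 3 and the second inequality in Eq. (6).

Suppose $\hat\imath<N^\epsilon$. If $1-\theta\le N^{\epsilon-1/3}$, the trivial estimate $s^2\le1$ gives the bound up to a factor $N^{2\epsilon}$. Otherwise $(1-\theta)^2\gg|4-E_i^2|$. Then $0<K(E_i)\le C(1-\theta)^{-3}\le CN^{2/3}/(1-\theta)$, and Lemma 3 applies.

**Chiral partners:** Let $j=i'$ and $p=\langle\phi,\psi_j\rangle^2$, so that $S_{ij}^2=(1-s^2)p$. In the eigenbasis of $H'$, the eigenvalue equation for $M$ reads

$$\frac1p=1+\sum_k\frac{\xi_k^2}{(\nu_k-E_j)^2},\qquad a-E_j=\sum_k\frac{\xi_k^2}{\nu_k-E_j}. \tag{E1}$$

Under $\mathbb G_s$ the covariance of $\xi$ lies between $\Gamma/2N$ and $v/N$, where $v=\Gamma/(1-|\theta s|)$. Note that $v\le2$ and $(1-s^2)v\le2\Gamma$.

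Call $k$ *near* if $|k-j|\le N^\epsilon$. Except with superpolynomially small probability, the near components satisfy $\sum\xi_k^2\ge c\Gamma/N$, and their levels are within $N^{C\epsilon-2/3}\hat\imath^{-1/3}$ of $E_j$. The first equation in (E1) gives

$$p\prec(N/\hat\imath)^{2/3}/\Lambda. \tag{E2}$$

For $\theta\le0$ we have $\Lambda\ge N(1+\theta)$, so this is the required bound.

For $\theta\ge0$, $a_s$ is zero or has the sign of $E_i$, and $|a-a_s|\prec N^{-1/2}$. Since $E_j$ has the opposite sign, $|a-E_j|\ge1$. In the second equation of (E1), the near terms are at most $N^{C\epsilon}\sqrt{v/(Np)}$ by Cauchy–Schwarz and the first equation. The other terms are $O_\prec(v)$ by rigidity. Hence $p\prec v/N+v^2p$. Multiplying by $1-s^2$ and using Eq. (E2) gives

$$S_{ij}^2\prec\Gamma/N+\Gamma p\prec(N/\hat\imath)^{2/3}/N.$$

This completes the proof of Eq. (8).

## APPENDIX F: THE SYMMETRIC PHASES

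Fix $|\gamma|>1$, so that $\Lambda\le4N^{1-|\gamma|}$. Write $H=A+V$, where $A$ is the dominant term of Eq. (1). The perturbation $V$ is independent of $A$, and its matrix elements in any orthonormal basis have variance at most $2\Gamma/N$. Let $A_k$ and $\chi_k$ be the ordered levels and the eigenvectors of $A$.

**Most levels are isolated:** We use the minor argument of [22] on a GOE block or on the chiral matrix. Delete its first row and column. Let $b$ be the deleted column without its first entry, and let $v_k$ be the $k$th eigenvector of the minor. Interlacing and the eigenvalue equation show that the $k$th spacing of this matrix is at least $|\chi_k(1)|\,|\langle b,v_k\rangle|$.

The first factor is the modulus of a coordinate of a uniform vector of length $1$ or $1/\sqrt2$. Given the minor, $\langle b,v_k\rangle$ is Gaussian with variance at least $c/N$. In the chiral case this holds because $v_k$ has at least half its weight in the sector of $b$. So the spacing exceeds $N^{-1-\epsilon}$ with probability tending to one, uniformly in $k$.

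For two independent GOE blocks, the mean level density of each is at most $CN$ [23]. The expected number of cross pairs closer than $N^{-1-\epsilon}$ is therefore $O(N^{1-\epsilon})$. In both phases, all but an expected $o(N)$ levels of $A$ are at distance at least $2r\equiv N^{-1-\epsilon}$ from every other level.

**Isolated states are stable:** For such a label $i$, put $d_i=r$ and $d_k=|A_k-A_i|/2$ for $k\ne i$. Let $Q=\sum_kd_k^{-1/2}\chi_k\chi_k^T$ and $\mu=\|QVQ\|_{\rm F}$. Rigidity gives $\sum_kd_k^{-1}\le N^{1+3\epsilon}$. The conditional mean of $\mu^2$ given $A$ is thus at most $2\Lambda N^{6\epsilon}$, which tends to zero for small $\epsilon$.

On the circle $|z-A_i|=r$ we have $|A_k-z|\ge d_k$ for every $k$. If $\mu<1$, a Neumann series shows that $A+tV-z$ is invertible on the circle for all $0\le t\le1$. No level crosses the circle, so it encloses $E_i$ and no other level of $H$. The same series gives

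$$\|(H-z)^{-1}-(A-z)^{-1}\|\le\frac{\mu}{r(1-\mu)}.$$

Integrating around the circle yields $\|\psi_i\psi_i^T-\chi_i\chi_i^T\|\le\mu/(1-\mu)$.

Hence $\psi_i=\pm\chi_i+o(1)$ for all but an expected $o(N)$ labels. For $\gamma>1$ we have $J\chi_i=\pm\chi_i$, so $\overline{\mathcal P}\to1$. For $\gamma<-1$ we have $J\chi_i=\pm\chi_{i'}$, so $\overline{\mathcal C}\to1$. The other two limits in Theorem 2 follow from $\mathcal P+\mathcal C\le1$.
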